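\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sn}{\langle s\rangle}
\title{CHAOTIZATION OF THE SUPERCRITICAL ATOM NEAR THE CRITICAL ANGULAR MOMENTUM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The classical motion of a relativistic electron, bound to a nucleus of radius $R$ and driven by a monochromatic field, is studied for angular momenta $M$ close to $Z\alpha$. The return map is derived with error bounds, and no overlap criterion is used. The critical field is proved to scale as $(M-Z\alpha)^{3/2}$ for orbits that miss the nucleus and as $R^{3/2}$ at $M=Z\alpha$, with an explicit crossover function. Its coefficient is determined within $1.4\%$ for circular polarization and for a static field, and within constant factors for linear polarization in three dimensions. A field $F$ is shown to make electrons fall onto the nucleus from a layer of angular momenta of width proportional to $F^{2/3}$. The diffusion coefficient and the probability of the fall are obtained as well.
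\end{abstract}

In superheavy atoms, and in the quasi-atoms formed when slow heavy ions collide, the Coulomb attraction can overcome the centrifugal barrier. A bound classical electron with angular momentum $M\le Z\alpha$ spirals onto a point nucleus \cite{land}, and for $Z>137$ the size of the nucleus must be retained in the quantum problem too \cite{zp}. Matrasulov \cite{mat} estimated the field which makes such an atom chaotic, and the diffusion coefficient, by applying the Chirikov criterion \cite{chir} at $M\approx Z\alpha$ with $M$ held fixed. The subcritical atom was treated similarly in \cite{mat1}. The later rigorous work known to us concerns periodic orbits of the perturbed problem \cite{bdf}, collision solutions \cite{or} and chaos with two centres \cite{bc}, and gives no threshold field.

Here we find the threshold near $M=Z\alpha$ from the equations of motion. The angular momentum cannot be held fixed there: the precession angle depends on it so steeply that its small changes are what causes the chaos. The results are the critical field (\ref{crit}), the width (\ref{width}) of the layer from which electrons fall onto the nucleus, and the diffusion laws (\ref{diff}), (\ref{erfc}). The idea of a map with one kick per revolution, compared locally with the standard map, comes from Chirikov's separatrix map \cite{chir} and from the Kepler map \cite{kep}. In those maps the period diverges at a critical energy, whereas here the precession angle diverges at a critical angular momentum.

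We put $m_e=\hbar=c=1$ and write $Z$ for $Z\alpha$. As in \cite{mat}, the charge lies on the surface of the nucleus, so that $V(r)=-Z/\max(r,R)$. The value $R=0$ is allowed. Let
$$
\gamma=\sqrt{1+p_r^2+M^2/r^2},\quad E=\gamma+V,\quad \lambda=\sqrt{1-E^2},\quad \kappa=Z^2-M^2 .
$$
Put $u=1/r$ and $v=-p_r$, and let a prime denote $d/d\tau$, where $dt=\gamma r^2d\tau$. Outside the nucleus the unperturbed motion obeys
\begin{equation}
u'=v,\quad v'=\kappa u+ZE,\quad \phi'=M,\quad v^2=\kappa u^2+2ZEu-\lambda^2 .
\label{free}
\end{equation}
If $s$ is the time $\tau$ counted from the apocentre, then $\phi=Ms$, $u=u_0(s)$ and $t=t_0(s)$, where
\begin{equation}
u_0=\frac{\lambda^2}{ZE+B}+B\,\frac{\cosh\sqrt\kappa s-1}{\kappa},\qquad
t_0=\int_0^s\frac{E+Zu_0}{u_0^2}\,ds,
\label{orbit}
\end{equation}
and $B=\sqrt{Z^2E^2+\kappa\lambda^2}$. At $M=Z$ this is a spiral which leaves the centre and returns to it after the time $T_0=2\pi Z/\lambda^3$. With $q=ZEs/\lambda$ it reads
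\begin{equation}
r=\frac{2ZE}{\lambda^2(1+q^2)},\quad \phi=\frac{\lambda q}{E},\quad
t=\frac{2Z}{\lambda^3}\Big(\arctan q+\frac{E^2q}{1+q^2}\Big).
\label{spiral}
\end{equation}

Fix an energy $0<E_0<1$ and a small $\eta>0$. For an angular momentum $M_0$ our small parameter is
$$
h=\sqrt{R+|M_0-Z|}.
$$
Put $\xi=\kappa/(ZER)$, with $\xi=-\infty$ if $R=0$ and $M>Z$. We call $M_0$ admissible if at $(E_0,M_0)$
$$
\mbox{(a)}\ \ \xi\le-2-\eta\qquad\mbox{or}\qquad\mbox{(b)}\ \ -2+\eta\le\xi\le1/\eta .
$$
For small $h$ the orbit misses the nucleus in case (a) and enters it in case (b). We work in the complex neighbourhood
\begin{equation}
|E-E_0|\le c_0,\qquad |M-M_0|\le c_0h^2,
\label{nbh}
\end{equation}
where $c_0$ is a small constant. All constants in our estimates are independent of $R$, $M_0$ and the field amplitude, and $o(1)$ refers to $h\to0$.

The radial action $n=\pi^{-1}\int p_r\,dr$ determines the period $T=2\pi\,\partial n/\partial E$ and the angle $\Theta=-2\pi\,\partial n/\partial M$ swept in one period. Let $|s|\le s_*$ be the part of a period spent outside the nucleus. In case (a), $s_*=\pi/\sqrt{-\kappa}$ and $\Theta=2\pi M/\sqrt{M^2-Z^2}$. In case (b), $s_*$ solves $u_0=1/R$, and the straight chord inside the nucleus adds an angle $O(h)$ and a time $O(h^3)$. Then (\ref{orbit}) gives
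$$
\Theta=\frac{2Z\sigma(\xi)}{\sqrt{ZER}}+O(h),\qquad
\sigma(\xi)=\frac{{\rm arccosh}(1+\xi)}{\sqrt\xi}=\int_0^1\frac{dx}{\sqrt{\xi x^2+2x}} .
$$
The integral shows that $\sigma$ is analytic for $\xi>-2$, with $d\sigma/d\xi<0$, and that $d\sigma/d\xi=-\sqrt2/12$ at $\xi=0$.

In both cases $s_*$ is of order $1/h$. Also $T=T_0+O(h)$, because the integrand of $t_0$ differs from its value at $\kappa=0$ by $O(h^2)$, and the latter decays as $s^{-2}$. Cauchy's estimates in (\ref{nbh}) give $\Theta_E,T_M=O(1/h)$ and $|\Theta_M|=\Lambda(1+o(1))$, where
\begin{equation}
\Lambda=\frac{2\pi Z^2}{(M^2-Z^2)^{3/2}}\ \ \mbox{in (a)},\qquad
\Lambda=\frac{4Z^2\,|d\sigma/d\xi|}{(ZER)^{3/2}}\ \ \mbox{in (b)}.
\label{shear}
\end{equation}
The shear $\Lambda$ is of order $h^{-3}$, while $T_E$ is of order one.

We now switch on a uniform field of amplitude $F$:
\begin{equation}
H=\gamma+V+Frw,\qquad w=b_+\cos(\phi-\omega t)+b_-\cos(\phi+\omega t).
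\label{ham}
\end{equation}
Two situations are described exactly by (\ref{ham}).

(L) Linear polarization in three dimensions, with $\omega>0$. The projection $m$ of the angular momentum on the field is conserved, and we fix $|m|<Z$. The angle $\phi$ conjugate to $M$ is counted in the orbital plane from the projection of the field axis. Here $b_\pm=\frac12\sin\theta$, where $\cos\theta=m/M$.

(C) The case $b_-=0$. It covers circular polarization in the orbital plane ($b_+=1$, any real $\omega$) and a static field in three dimensions ($b_+=\sin\theta$, $\omega=0$).

The Fourier component of the dipole moment on the spiral (\ref{spiral}) is
\begin{equation}
A(\omega)=\int_{-T_0/2}^{T_0/2}re^{i(\phi-\omega t)}dt .
\label{four}
\end{equation}
It is real by symmetry. Rotate and delay the spiral so that its apocentre has angle $\psi$ and time $\zeta$. The torque $-Frw_\phi$ integrated along it is then $Fk$, where
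\begin{equation}
k(E,\psi,\zeta)=a_+\sin(\psi-\omega\zeta)+a_-\sin(\psi+\omega\zeta),\qquad a_\pm=b_\pm A(\pm\omega),
\label{kick}
\end{equation}
and $b_\pm$ are taken at $M=Z$. The integral over the half $t<0$ will be written $Fk_1$. Since $w_\phi$ is odd in $(\phi,t)$, we have $k=k_1(E,\psi,\zeta)-k_1(E,-\psi,-\zeta)$.

For a static field, residues give
$$
A(0)=\frac{\pi Z^2E^3}{\lambda^5}\,(3+3\beta+3\beta^2+2\beta^3)\,e^{-\beta}>0,\qquad \beta=\lambda/E .
$$
We assume from now on that
$$
\rho=\big|\,|a_+|-|a_-|\,\big|>0\quad\mbox{at }E=E_0 .
$$
This excludes only a discrete set of frequencies. Indeed, $A$ is a nonzero entire function, and $A(\omega)\equiv\pm A(-\omega)$ would force $re^{i\phi}$ to be purely real or purely imaginary.

To derive the return map, we describe a pericentre, passed at angle $\phi_p$ and time $t_p$, by $E$, $M$ and
\begin{equation}
\psi=\phi_p+\Theta/2,\qquad \zeta=t_p+T/2 .
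\label{coord}
\end{equation}
Fix any large $L$ and let $F\le Lh^2$. Let $\cal D$ be the complex domain given by (\ref{nbh}) and by $|{\rm Im}\,\Theta|,|{\rm Im}\,\psi|,|{\rm Im}\,\zeta|\le L$. We first show that, for small $h$, a solution starting in $\cal D$ reaches the apocentre with energy, angular momentum, angle and time equal to
\begin{equation}
E+O(F),\quad M+Fk_1+O(Fh^{3/2}),\quad \psi+O(h^{3/2}),\quad \zeta+O(h^{3/2}),
\label{half}
\end{equation}
and that the remainders are analytic in $\cal D$.

Outside the nucleus $\gamma=E+Zu$, and the exact equations are
\begin{equation}
\begin{array}{lll}
u'=v,& v'=\kappa u+ZE+Fw\gamma/u^2,& M'=-Fw_\phi\gamma/u^3,\\[1mm]
t'=\gamma/u^2,& \phi'=M+Fw_M\gamma/u^3,& E'=F(wv/u^2-Mw_\phi/u).
\end{array}
\label{exact}
\end{equation}
We vary the constants by writing
$$
u=u_0(s;E,\kappa),\quad v=\partial_su_0,\quad \phi=\psi+Ms,\quad t=\zeta+t_0(s;E,\kappa),
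$$
and integrate in $s$ along the segment from $-s_*$ to $0$. In $\cal D$ the imaginary part of $s_*$ is bounded, so the segment is nearly real. On it $x=\kappa s^2$ stays close to a bounded part of $[-\pi^2,\infty)$, where $(\cosh\sqrt x-1)/x$ is positive. Put $\sn=1+|s|$. It follows from (\ref{orbit}) that $|u_0|$ is of order $\sn^2$ and that
$$
\partial_s^i\partial_\kappa^j\partial_E^lu_0=O(\sn^{2-i+2j}),\qquad
t_0,\ \partial_Et_0=O(1),\qquad \partial_\kappa t_0=O(\sn).
$$
The function $w$ and its derivatives are bounded. These bounds persist while $M$ has changed by less than $F^{1/2}\sn^{-3}$, and $E,\psi,\zeta$ by less than $F^{1/2}$.

Under these conditions (\ref{exact}) gives $M'=O(F\sn^{-4})$ and $E'=O(F\sn^{-2})$. Differentiating the expressions for $u$ and $v$, we find
$$
(s'-1)\,\partial_su_0=O(F),\qquad (s'-1)\,\partial_s^2u_0=O(F/\sn).
$$
Since $(\partial_s^2u_0)^2-\kappa(\partial_su_0)^2=B^2$ and $\kappa\,\partial_su_0=O(1/\sn)$, these combine to give $s'=1+O(F/\sn)$. The expressions for $\phi$ and $t$ then yield $\psi'=O(F/\sn)$ and $\zeta'=O(F\sn^{-2})$.

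On integration, $M$ changes by $O(F\sn^{-3})$, $E$ and $\zeta$ by $O(F)$, and $\psi$ by $O(F\ln h^{-1})$. The assumed conditions therefore hold up to $s=0$, and the solution is analytic in its initial data. Moreover, the integrand $w_\phi\gamma/(u^3s')$ of the change of $M$ differs from its value on the spiral by
$$
O\big(\sn^{-4}(h^2\sn^2+F\ln h^{-1})\big),
$$
and the part of the spiral beyond $-s_*$ contributes $O(h^3)$. As $h^2+F\ln h^{-1}=O(h^{3/2})$, this proves (\ref{half}) in case (a).

In case (b) the motion begins inside the nucleus. There $\gamma=E+Z/R$ and $v'=-M^2u+Fw\gamma/u^2$, the other equations (\ref{exact}) being unchanged. In the variables $(Ru-1)/h^2$, $hv$ and $\tau/h$ this is an $O(Fh^4)$ perturbation of a motion with nearly constant acceleration, which meets the surface transversally after a bounded time. At the exit $\phi,t,E$ thus differ from their unperturbed values by $O(Fh^3)$, and $M$ by $O(Fh^5)$. This shifts $\psi$ and $\zeta$ by $O(Fh^2)$, so (\ref{half}) holds again.

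The second half of the revolution follows from the symmetry $(p_r,\phi,t)\to(-p_r,-\phi,-t)$, which we call reflection. Mark the next pericentre by bars, and put $\tilde\psi=\bar\psi-\Theta(\bar E,\bar M)$ and $\tilde\zeta=\bar\zeta-T(\bar E,\bar M)$. The map (\ref{half}) must send $(\bar E,\bar M,-\tilde\psi,-\tilde\zeta)$ to the reflection of the apocentre just reached. This gives the return map $P$:
\begin{equation}
\begin{array}{ll}
\bar M=M+Fk(E,\psi,\zeta)+O(Fh^{3/2}),&\quad \bar E=E+O(F),\\[1mm]
\bar\psi=\psi+\Theta(\bar E,\bar M)+O(h^{3/2}),&\quad \bar\zeta=\zeta+T(\bar E,\bar M)+O(h^{3/2}).
\end{array}
\label{map}
\end{equation}
The remainders are analytic functions of the two points $(E,M,\psi,\zeta)$ and $(\bar E,\bar M,\tilde\psi,\tilde\zeta)$, each in its own domain $\cal D$.

For real data, (\ref{map}) is valid whenever $M$ and $M+Fk$ are admissible with values of $h$ of the same order. Indeed, the equations then define a continuous self-map of a small box of values of $(\bar E,\bar M,\tilde\psi,\tilde\zeta)$. Brouwer's theorem supplies a solution, and by uniqueness of the motion it is the next pericentre. The map $P$ is smooth because all crossings are transversal. If $F=O(h^3)$, the equations are a contraction in the variables $\bar M/h^3,\bar E/h,\tilde\psi,\tilde\zeta$, so (\ref{map}) holds for complex data as well.

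In case (C) the quantity $J=H-\omega M$ is conserved, and we take $J=E_0-\omega Z$. At a pericentre $E=J+\omega M+O(Fh^2)$. Evaluating $\Theta$ and $T$ in (\ref{coord}) at the energy $J+\omega M$ changes $\vartheta=\psi-\omega\zeta$ by only $O(Fh)$ and makes $(\vartheta,M)$ canonical. In these coordinates $P$ is an exact area-preserving map of a part of the cylinder.

We can now define the critical field. For a small fixed $c_1$ consider the band
\begin{equation}
|\Theta(E,M)-\Theta(E_0,M_0)|\le2\pi,\qquad |E-E_0|\le c_1,
\label{band}
\end{equation}
which is two resonance spacings wide. Let $F_{cr}$ be the supremum of the fields $F\le c_1h^2$ for which the band contains an invariant torus of $P$ that is a continuous graph over the angles. The angles are $(\psi,\omega\zeta)$ in case (L) and $\vartheta$ in case (C). The stochasticity parameter, evaluated at $(E_0,M_0)$, is
$$
K=F\Lambda\,(|a_+|+|a_-|).
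$$

No such torus exists if $K\ge5\pi$. A graph contains a point at which both terms of (\ref{kick}) are maximal. By (\ref{map}), $\Theta$ changes there by at least $K(1-O(c_1)-o(1))>4\pi$, so the image leaves the band.

Next let $K$ be bounded, and consider case (C). Put $y=y_0+\Theta_M(E_0,M_0)(M-M_0)$, where $y_0$ is the value of $\Theta-\omega T$ at $M_0$. After a shift of $\vartheta$ by $\pi$ if necessary, (\ref{map}) becomes
\begin{equation}
\bar y=y+K\sin\vartheta+o(1),\qquad \bar\vartheta=\vartheta+\bar y+o(1),
\label{std}
\end{equation}
uniformly on bounded complex sets of $(\vartheta,y-y_0)$. The limit is the standard map. We use three known results, of which the first two have computer-assisted proofs.

(i) At $K=0.9716$ the standard map has an analytic invariant graph with golden rotation number \cite{fhl}. By the KAM theorem of the same paper, it persists under exact area-preserving perturbations that are small in a complex neighbourhood. So does the golden curve at $K=0$.

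(ii) For $K\ge63/64$ the standard map has no invariant curve encircling the cylinder \cite{mp}.

(iii) Birkhoff's theorem \cite{birk}: if no orbit of an exact area-preserving twist map passes from one side of an annulus to the other, then the annulus contains an invariant Lipschitz graph. Its slope is bounded in terms of the twist and the derivatives of the map along it. A twist map given only on a compact annulus is first extended to the cylinder \cite{mf}.

On the curve in (i), $y$ is the displacement of a circle map without fixed points. The curve therefore lies strictly between consecutive multiples of $2\pi$, and one of its translates lies inside (\ref{band}). Hence for small $h$ the map $P$ has an invariant graph in the band at $K=0.9716$, and also for all small $K$.

Conversely, suppose that invariant graphs exist in a band of bounded width in $y$, along a sequence with $h\to0$ and $K\to K_\infty\ge63/64$. We may assume that $y_0$ converges modulo $2\pi$. By (ii) and (iii), the limit map has a finite orbit which crosses a wider band. By (\ref{std}), $P$ then has an orbit crossing the invariant graph, which is impossible.

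In case (L) we use the angles $x=(\phi_p,\omega t_p)$ and the variables $I=(\Theta,\omega T)$. The latter are coordinates on a complex neighbourhood of fixed size, since the Jacobian of $(h\Theta,T)$ with respect to $(M/h^2,E)$ is bounded away from zero. By (\ref{map}),
$$
\bar x=x+I+O(K)+o(1),\qquad \bar I=I+O(K)+o(1),
$$
and $P$ is reversed by the reflection $(x,I)\to(-x,I)$. The KAM theorem for reversible maps \cite{sev} applies to an analytic map with this symmetry which is close enough to $(x,I)\to(x+I,I)$ near $I=\Omega$, with $\Omega$ Diophantine. It gives an invariant torus that is $C^1$-close to $I=\Omega$. Fix $\Omega$ with its second component close to $\omega T_0(E_0)$. Shift its first component by a multiple of $2\pi$ to within $\pi$ of $\Theta(E_0,M_0)$. We obtain an invariant graph in (\ref{band}) for all $K\le K_0$, where $K_0>0$ does not depend on $h$.

This proves the main result. {\it For admissible $M_0$ and all sufficiently small $h$,
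\begin{equation}
F_{cr}=\frac{K_c}{\Lambda\,(|a_+|+|a_-|)},
\label{crit}
\end{equation}
where $0.9716\le K_c\le63/64$ in case {\rm(C)} and $K_0\le K_c\le5\pi$ in case {\rm(L)}.} Writing $a=|a_+|+|a_-|$ and dropping the index $0$, we have from (\ref{shear})
$$
F_{cr}=\frac{K_c(M^2-Z^2)^{3/2}}{2\pi Z^2a}\ \ \mbox{in (a)},\qquad
F_{cr}=\frac{K_c(ZER)^{3/2}}{4Z^2a\,|d\sigma/d\xi|}\ \ \mbox{in (b)}.
$$
In particular, at the critical angular momentum $M=Z$,
\begin{equation}
F_{cr}=\frac{3K_c\,(ER)^{3/2}}{\sqrt{2Z}\;a}.
\label{critZ}
\end{equation}

For a point nucleus the threshold tends to zero as $M$ decreases to $Z$, so every weak field destroys the tori in some layer. We show that orbits cross this layer and fall onto the centre. Let $R=0$ and let $F$ be small. Define $\delta(K)$ as the value of $M-Z$ at which $F\rho\Lambda=K$, so that
\begin{equation}
\delta(K)=\frac{1+o(1)}{2Z}\Big(\frac{2\pi Z^2\rho F}{K}\Big)^{2/3}.
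\label{width}
\end{equation}

Consider first the last revolution. Let $M-Z>0$ be of order $F$, and let $M+Fk\le Z-\nu F$ with a fixed $\nu>0$. From the apocentre (\ref{half}) up to a large fixed value $u_1$ of $u$, the motion is a regular perturbation of the spiral. The angular momentum at $u_1$ is therefore $M+Fk+O(Fu_1^{-3/2})+o(F)\le Z-\nu F/2$. Beyond $u_1$ we have $v^2\ge ZEu$ as long as $\kappa>0$. Then (\ref{exact}) gives
$$
\frac{dM}{du}=O(Fu^{-5/2}),\qquad \frac{dE}{du}=O(Fu^{-3/2}),\qquad \frac{dt}{du}=O(u^{-3/2}).
$$
If $u_1$ is large enough, $\kappa$ stays positive and the centre is reached in finite time.

For the preceding revolutions write $k=\varrho\sin\vartheta$, where now
$$
\vartheta=\psi+\chi,\qquad \varrho\,e^{i\chi}=a_+e^{-i\omega\zeta}+a_-e^{i\omega\zeta}.
$$
In case (C) this is the former $\vartheta$ up to a constant. For $E=E_0+o(1)$ we have $\varrho\ge\rho-o(1)$. Up to a constant, $\chi$ differs from $-\omega\zeta$ or from $\omega\zeta$ by less than $\pi/2$. By (\ref{map}), $\bar\vartheta-\vartheta-\Theta(\bar M)$ thus varies by at most $2\pi+o(1)$ along any arc.

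Call an arc in the region $M-Z\le\delta(100)$ long if $\vartheta$ ranges along it over an interval of length $2\pi$, while $\Theta$ varies by at most $7\pi$. If $M_*$ is the least value of $M$ on a long arc, then $M\le M_*+0.22F\rho$ on it. Hence $M+Fk$ takes values both above $M_*$ and below $M_*-0.75F\rho$.

If $M_*-Z\le0.7F\rho$, the arc contains a point which falls in the next revolution. Otherwise take a subarc on which $M+Fk$ ranges over $[M_*-0.5F\rho,\,M_*-0.1F\rho]$. The map (\ref{map}) is valid on it. On a smaller subarc $\bar M$ ranges over the interval with upper end $M_*-0.2F\rho$ on which $\Theta$ changes by $7\pi$. There $\bar\vartheta$ changes by at least $7\pi-2\pi-2\pi-o(1)>2\pi$. The image thus contains a new long arc, lying between $Z+0.28F\rho$ and $M_*-0.2F\rho$.

This descent ends after $O(F^{-1/3})$ steps, during which $E$ changes by only $O(F^{2/3})$. Consequently every long arc with $M-Z\ge F$ and $E=E_0+o(1)$ contains a point which falls onto the centre, with $M$ decreasing from each pericentre to the next. Nearby points fall as well.

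In case (C) we can start from much higher. Fix $K_1$ with $63/64<K_1<100$. Let $\Gamma$ be the invariant curve found above at $K=0.9716$, and let $U$ be the open strip between $\Gamma$ and the circle $M-Z=\delta(K_1)$. By (\ref{std}), $P$ is a twist map for $\delta(400)\le M-Z\le\delta(1/2)$. Some iterate of $U$ must reach $M-Z\le\delta(300)$. Otherwise (iii) would give an invariant graph of bounded width in $y$ in the region $K_1\le K\le300$, and this has been excluded.

The first such iterate $P^NU$ is connected and adjoins $\Gamma$. It therefore contains a path along which $M$ ranges over an interval, near $Z+\delta(200)$, on which $\Theta$ changes by $7\pi$. The reflection preserves $M$ and sends $\vartheta$ to $\Theta-\vartheta$, up to a constant and $o(1)$. So either the path or its reflection contains a long arc. In the second case some point of $P^NU$ would have all its earlier pericentres in $M-Z\le\delta(100)$, although it came from $U$. Hence the path itself contains a long arc, and a point of $U$ falls.

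On the other side of $\Gamma$, take a small fixed $\delta_0$. Near $M-Z=2\delta_0$ the parameter $K$ is small, so there is a second invariant curve. The annulus between it and $\Gamma$ is invariant.

We have obtained the following. {\it Let $R=0$ and let $F$ be small. In both cases {\rm(L)} and {\rm(C)}, for $E=E_0$, any $\zeta$ and $F\le M-Z\le\delta(100)$, a nonempty open set of phases $\psi$ leads to the fall within $O(F^{-1/3})$ revolutions. In case {\rm(C)}, fix $K_1>63/64$ and $0<K_2<0.9716$. On the level $J=E_0-\omega Z$ some orbits starting with $M-Z>\delta(K_1)$ fall, while no orbit starting with $\delta(K_2)\le M-Z\le\delta_0$ ever does.} The width of the layer is thereby fixed within $0.9\%$ in case (C). The same bounds on the width hold for hitting a nucleus of radius $R=o(F^{2/3})$, since the motion up to the first contact does not depend on $R$.

It remains to treat the diffusion well above the threshold. We use the method of standard pairs, applied to the standard map in \cite{bdz}. Start from $E_0,M_0,\zeta_0$ with $\psi$ uniformly distributed. Let $h\to0$ and $Q=F/h^3\to\infty$ in one of two regimes: either $M_0$ is admissible and $F=o(h^2)$, or $R=0$ and $M_0-Z=XF$ with fixed $X>0$. In both regimes $Q=O(1/h)$.

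Call a curve standard if it is a graph over a $\psi$-interval of length $2\pi$ with
$$
dM/d\psi=O(h^3),\qquad |dE/d\psi|\le h^{3/2},\qquad |d\zeta/d\psi|\le h^{1/2}.
$$
The remainders in (\ref{map}) keep their bounds under complex displacements of $M,\bar M$ by $h^3$, of $E,\bar E$ by $h$, and of the phases by $1$. By Cauchy's estimate, the derivative of a remainder along a standard curve is at most its bound times $O(\Delta)$, where
$$
\Delta=1+h^{-3}|d\bar M/d\psi|+h^{-1}|d\bar E/d\psi|+|d\tilde\psi/d\psi|+|d\tilde\zeta/d\psi| .
$$
Differentiating (\ref{map}) gives $\Delta\le O(Q)+O(h^{1/2})\Delta$, so that $\Delta=O(Q)$. Substituting this back, we get
\begin{equation}
\begin{array}{ll}
d\bar M/d\psi=F\,(k_\psi+o(1)),&\quad d\bar E/d\psi=O(h^{3/2}+FQ),\\[1mm]
d\bar\psi/d\psi=\Theta_M(\bar E,\bar M)\,F\,(k_\psi+o(1)),&\quad d\bar\zeta/d\psi=O(h^{1/2}).
\end{array}
\label{expand}
\end{equation}

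Discard the intervals on which $|k_\psi|<\nu$. In the second regime discard also those on which $|M+Fk-Z|<\nu F$; the points with $M+Fk\le Z-\nu F$ fall. The discarded probability tends to zero with $\nu$. On the remaining intervals, whose number is bounded, $d\bar\psi/d\psi$ is of order $Q$. It is constant up to a factor $1+o(1)$ over any length $O(1/Q)$.

By (\ref{expand}), the image splits into standard curves, apart from end pieces of probability $O(1/Q)$. On each of them $\bar\psi$ has density $(1+o(1))/2\pi$, while all earlier phases are constant up to $o(1)$. We repeat the argument a fixed number of times and then let $\nu\to0$.

It follows that {\it for every fixed $N$ the increments $(M_{j+1}-M_j)/F$, $j<N$, converge in law to independent variables $\varrho_j\sin\vartheta_j$, with $\vartheta_j$ uniform and
$$
\varrho_j^2=a_+^2+a_-^2+2a_+a_-\cos2\omega(\zeta_0+jT_0).
$$
In the second regime the walk stops, and the electron falls, when the sum first passes below $-X$.}

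In case (C), and in case (L) if $\omega T_0/\pi$ is not an integer, $\sum_{j<N}\varrho_j^2=N(a_+^2+a_-^2)+O(1)$. In the first regime, letting $h\to0$ and then $N=t/T_0\to\infty$, we find $\langle(M_N-M_0)^2\rangle\sim2Dt$ with
\begin{equation}
D=\frac{F^2(1-E_0^2)^{3/2}}{8\pi Z}\,(a_+^2+a_-^2).
\label{diff}
\end{equation}
Since $\partial n/\partial M=-\Theta/2\pi$ is large while $\partial n/\partial E$ is bounded, the radial action diffuses with the coefficient $(\Theta/2\pi)^2D$.

In the second regime, let $F\to0$ and then $X\to\infty$ with $t/X^2$ fixed. The invariance principle for bounded independent increments \cite{bill} and the reflection principle for Brownian motion give the probability of a fall before the time $t$:
\begin{equation}
W(t)={\rm erfc}\,\frac{M_0-Z}{\sqrt{4Dt}} .
\label{erfc}
\end{equation}

To summarize, the critical field near $M=Z\alpha$ is given by (\ref{crit}), with proved bounds on both sides. This supports the qualitative conclusion of \cite{mat} that such an atom is easily made chaotic. The cause found here is the steep dependence of the precession on $M$, not the density of radial levels, and the size of the nucleus sets the scale (\ref{critZ}). The results are classical and asymptotic, and they use the dipole approximation. They hold for every fixed energy in $(0,1)$, but they do not cover grazing orbits ($\xi=-2$) or the energies $E\le0$ of the exponential spectrum in \cite{mat}. For linear polarization the tori do not divide the phase space, so slow diffusion below $F_{cr}$ is not excluded. For heavy ions in a laser field, (\ref{width}) and (\ref{erfc}) describe a classical route by which a weak field brings electrons with $M>Z\alpha$ to the nucleus.

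\begin{thebibliography}{99}
\bibitem{land} L.D.~Landau and E.M.~Lifshitz, {\it The Classical Theory of Fields}, \S39; T.H.~Boyer, Am. J. Phys. {\bf 72}, 992 (2004).
\bibitem{zp} Ya.B.~Zeldovich and V.S.~Popov, Sov. Phys. Usp. {\bf 14}, 673 (1972).
\bibitem{mat} D.U.~Matrasulov, {\it Chaotization of the supercritical atom}, arXiv:chao-dyn/9903031.
\bibitem{chir} B.V.~Chirikov, Phys. Rep. {\bf 52}, 263 (1979).
\bibitem{mat1} D.U.~Matrasulov, {\it Diffusive ionization of relativistic hydrogen-like atom}, arXiv:chao-dyn/9811025.
\bibitem{bdf} A.~Boscaggin, W.~Dambrosio and G.~Feltrin, SIAM J. Math. Anal. {\bf 53}, 5813 (2021); A.~Boscaggin, G.~Feltrin and D.~Papini, arXiv:2607.00478.
\bibitem{or} R.~Ortega and D.~Rojas, arXiv:2408.01260.
\bibitem{bc} S.~Baranzini and G.M.~Canneori, arXiv:2607.20099.
\bibitem{kep} T.Y.~Petrosky, Phys. Lett. A {\bf 117}, 328 (1986); V.~Gontis and B.~Kaulakys, J. Phys. B {\bf 20}, 5051 (1987); G.~Casati, I.~Guarneri and D.L.~Shepelyansky, IEEE J. Quantum Electron. {\bf 24}, 1420 (1988); for a review see I.I.~Shevchenko, arXiv:1312.7095.
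\bibitem{fhl} J.-Ll.~Figueras, A.~Haro and A.~Luque, Found. Comput. Math. {\bf 17}, 1123 (2017), arXiv:1601.00084.
\bibitem{mp} R.S.~MacKay and I.C.~Percival, Commun. Math. Phys. {\bf 98}, 469 (1985).
\bibitem{birk} M.R.~Herman, Ast\'erisque {\bf 103--104} (1983), Ch.~I; J.D.~Meiss, Rev. Mod. Phys. {\bf 64}, 795 (1992).
\bibitem{mf} J.N.~Mather and G.~Forni, in Lecture Notes in Math. {\bf 1589} (Springer, 1994), p.~92.
\bibitem{sev} M.B.~Sevryuk, {\it Reversible Systems}, Lecture Notes in Math. {\bf 1211} (Springer, 1986); see also J.~Li, J.~Qi and X.~Yuan, arXiv:1910.08214.
\bibitem{bdz} A.~Blumenthal, J.~De~Simoi and K.~Zhang, {\it Diffusion limit for a slow-fast standard map}, arXiv:1806.06398.
\bibitem{bill} P.~Billingsley, {\it Convergence of Probability Measures} (Wiley, 1968).
\end{thebibliography}
\end{document}
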